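# Learning Bayesian Networks with Bounded Dissociation Number: A Direct Reduction to Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grüttemeier and Komusiewicz proved that a highest-scoring Bayesian network whose moralized graph has dissociation number at most $k$ can be found in $n^{3k}\cdot k^{O(k)}\cdot|I|^{O(1)}$ time, for an instance $I$ with $n$ variables. We give a short proof of the stronger bound $n^{2k}\cdot|I|^{O(1)}$. After a sequence of $2k$ vertices has been guessed, a single maximum weight matching determines the entire network. A small change to the argument answers their question about the same constraint on the skeleton.

## 1. Introduction

In Bayesian Network Structure Learning (BNSL), every variable has a score for each of its possible parent sets, and one seeks a directed acyclic graph (DAG) of maximum total score. Since inference is fast when the moralized graph of the DAG has small treewidth, it is natural to search only among networks with a sparse moralized graph. One measure of sparsity is the *dissociation number*, the least number of vertices whose removal leaves maximum degree at most 1.

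**Known Results.** Korhonen and Parviainen (2015) solved BNSL in $4^k n^{2k+O(1)}$ time when the moralized graph must have a vertex cover of size $k$. Harviainen and Koivisto (2023) gave a faster algorithm for that problem.

The main theorem of Grüttemeier and Komusiewicz (2022, Section 4) extends tractability to dissociation number $k$, with running time $n^{3k}\cdot k^{O(k)}\cdot|I|^{O(1)}$. We know of no proof other than theirs. It bounds the number of ancestors of the dissociation set, guesses these ancestors and divides them into two types. It then splits the network into an *attic* and a *basement*. The attic is found by enumerating auxiliary graphs and running an exponential-time BNSL algorithm for each. The basement is found by weighted matching.

**Our Results.** We show that matching can find the whole network, which gives the running time $n^{2k}\cdot|I|^{O(1)}$ (Theorem 4). The proof needs no analysis of ancestors, no attic and no BNSL subroutine. Grüttemeier and Komusiewicz asked whether their factor $k^{O(k)}$ can be lowered to $2^{O(k)}$; here it disappears. They also asked whether the skeleton version is solvable in polynomial time for constant $k$. We show that it is (Theorem 5).

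Several ingredients come from earlier work.

- Choosing parent sets independently once an order is fixed is classical; see Teyssier and Koller (2005).
- Both Korhonen and Parviainen and Grüttemeier and Komusiewicz use that moralization limits the parents outside the deletion set.
- Using matching to select the components of size two is the basement step of Grüttemeier and Komusiewicz. For $k=0$, see also Hemmecke, Lindner and Studený (2010).
- As we recall it, the algorithm of Harviainen and Koivisto orders only the vertex cover and distributes its vertices among outside parents by dynamic programming. Our approach is close to this in spirit.

The step we add is to guess one *anchor* for each vertex of the dissociation set, so that the scores of these vertices also become part of the matching weights.

## 2. Preliminaries

### 2.1 Notation

For a DAG $D=(N,A)$, let $P_v$ be the set of parents of $v$, and call $P_v\cup\{v\}$ the *family* of $v$. In the *moralized graph* $\mathcal M(D)$, two distinct vertices are adjacent exactly when some family contains both. The *skeleton* $\mathcal S(D)$ arises from $D$ by forgetting directions.

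A vertex set $S$ is a *dissociation set* of a graph $G$ if all components of $G-S$ have at most two vertices. Supersets of dissociation sets are dissociation sets. For a linear order $\sigma$, we write $\operatorname{pred}_\sigma(v)$ for the set of elements strictly before $v$.

### 2.2 Bayesian Network Structure Learning

**Problem Definitions.** The *score* of a DAG is $\sum_{v\in N}f_v(P_v)$. We keep the problem names of Grüttemeier and Komusiewicz, in which $\Pi_1$ denotes the graphs of maximum degree at most 1.

> **$(\Pi_1+v)$-Moral BNSL**
>
> **Input:** A set $N$ of $n\ge1$ vertices, a function $f_v\colon 2^{N\setminus\{v\}}\to\mathbb N_0$ for each $v\in N$, and $t,k\in\mathbb N_0$.
>
> **Question:** Does some DAG $D$ on $N$ have score at least $t$ while $\mathcal M(D)$ has a dissociation set of size at most $k$?

In **$(\Pi_1+v)$-Skeleton BNSL**, $\mathcal S(D)$ replaces $\mathcal M(D)$. Any $n-1$ vertices form a dissociation set. We may therefore assume $k<n$ and ask for a dissociation set of size exactly $k$.

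**Input Representation.** For each $v$, the input lists the empty set and all parent sets of positive score, together with their scores in binary. Let $\delta$ be the maximum length of such a list, and let $|I|$ be the input size. For $X\subseteq N\setminus\{v\}$, define
$$\widehat f_v(X):=\max_{P\subseteq X}f_v(P).$$
Unlisted sets have score $0\le f_v(\emptyset)$, so one scan of the list of $v$ yields this value and a maximizing set.

### 2.3 Matchings

A *block* of a finite set $R$ is a subset of size one or two. A *block partition* is a partition of $R$ into blocks. Given integer weights $\omega(B)$ for all blocks, the weight of a block partition is the sum of the weights of its blocks.

Our only external tool is that a maximum weight matching in a graph with integer edge weights can be computed in polynomial time (Edmonds, 1965; Gabow, 2018). This also yields a maximum weight block partition. Indeed, give each edge $\{u,v\}$ of the complete graph on $R$ the weight $\omega(\{u,v\})-\omega(\{u\})-\omega(\{v\})$. Adding the unmatched vertices as singletons is a bijection from matchings to block partitions, and it shifts every weight by the constant $\sum_{v\in R}\omega(\{v\})$.

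Matching cannot be avoided: it is the special case $k=0$ in which $f_v(\{u\})$ is the weight of the edge $\{u,v\}$ and all other scores are $0$.

## 3. BNSL with Bounded Dissociation Number

The idea is as follows. Deleting a dissociation set $S$ from the moralized graph leaves a block partition, and every family meets at most one of its blocks. We charge the score of each vertex to that block. To name the block, it suffices to guess one of its vertices. Acyclicity needs only an order of $S$, since the blocks can be inserted into this order independently of each other.

### 3.1 Anchored Sequences

**Definition 1.** An *anchored sequence* consists of distinct vertices $s_1,\dots,s_k$, forming a set $S$, and a map $a\colon N\to N\setminus S$ with $a(v)=v$ for all $v\notin S$. We call $a(v)$ the *anchor* of $v$.

Let $B$ be a block of $N\setminus S$. We say that $B$ *owns* $v$ if $a(v)\in B$. A *$B$-order* is a linear order of $S\cup B$ in which $s_1,\dots,s_k$ occur in this order. The *weight* of $B$ is
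$$\omega(B):=\max_{B\text{-order }\sigma}\ \sum_{v\,:\,a(v)\in B}\widehat f_v\big(\operatorname{pred}_\sigma(v)\big).\tag{1}$$

Every vertex owned by $B$ lies in $S\cup B$, so (1) is well defined. In a block partition of $N\setminus S$, each vertex of $N$ is owned by exactly one block. The following two lemmas translate between block partitions and networks.

**Lemma 2.** *Fix an anchored sequence and a block partition of $N\setminus S$ of weight $W$. Then there is a DAG $D$ of score $W$ such that $S$ is a dissociation set of $\mathcal M(D)$.*

*Proof.* For each block $B$ of the partition, take an order $\sigma_B$ attaining (1), and give each vertex $v$ owned by $B$ a best parent set $P_v\subseteq\operatorname{pred}_{\sigma_B}(v)$. This defines a directed graph $D$ on $N$ of score $W$.

The sequence $s_1,\dots,s_k$ has $k+1$ gaps, counting its two ends. Fill each gap, block by block, with the vertices of $B$ that $\sigma_B$ places in this gap, keeping their order from $\sigma_B$. The resulting linear order of $N$ extends every $\sigma_B$. All arcs point forward in it, so $D$ is acyclic.

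Every family lies in $S\cup B$ for a single block $B$. Hence no edge of $\mathcal M(D)$ joins two different blocks, and $S$ is a dissociation set. $\square$

**Lemma 3.** *Let $D$ be a DAG of score $W$, and let $S$ be a dissociation set of $\mathcal M(D)$ of size $k$. Then, for some anchored sequence on $S$, there is a block partition of $N\setminus S$ of weight at least $W$.*

*Proof.* Number $S$ along a topological order $\tau$ of $D$, and take the components of $\mathcal M(D)-S$ as blocks. Anchor each $s\in S$ at one of its parents outside $S$. If it has none, anchor it at any vertex outside $S$.

Let $B$ own $v$. The family of $v$ is a clique of $\mathcal M(D)$, and it either lies in $S$ or contains $a(v)\in B$. In both cases it lies in $S\cup B$. Thus the restriction $\sigma$ of $\tau$ to $S\cup B$ is a $B$-order with $P_v\subseteq\operatorname{pred}_\sigma(v)$ for all $v$ owned by $B$. This gives
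$$\omega(B)\ \ge\sum_{v\,:\,a(v)\in B}f_v(P_v).$$
Summing over the blocks proves the lemma. $\square$

### 3.2 An XP-time Algorithm for Moralized Graphs

**Theorem 4.** *There is an algorithm for $(\Pi_1+v)$-Moral BNSL with running time $n^{2k}\cdot|I|^{O(1)}$.*

*Proof. Algorithm.* For every anchored sequence, compute the weights (1) and a maximum weight block partition of $N\setminus S$. Answer *yes* exactly if one of these partitions has weight at least $t$.

*Running Time.* An anchored sequence is determined by the tuple $(s_1,a(s_1),\dots,s_k,a(s_k))$, so there are at most $n^{2k}$ of them. For each, there are at most $n^2$ blocks, and each block $B$ has at most $(k+1)(k+2)$ $B$-orders. Hence the weights can be computed in polynomial time. By Section 2.3, so can the partition.

*Correctness.* If the algorithm answers *yes*, Lemma 2 provides a solution. If a solution exists, Lemma 3 shows that the algorithm answers *yes*. $\square$

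Applying the construction of Lemma 2 to the heaviest partition found produces an optimal network within the same time.

### 3.3 An XP-time Algorithm for Skeletons

This subsection is not needed for Theorem 4. When the constraint is placed on the skeleton, a vertex of $S$ may have parents in many blocks. We therefore guess its parent set instead of an anchor, as Grüttemeier and Komusiewicz do for skeletons with a small vertex cover.

**Theorem 5.** *There is an algorithm for $(\Pi_1+v)$-Skeleton BNSL with running time $(n\delta)^k\cdot|I|^{O(1)}$.*

*Proof. Algorithm.* Enumerate all sequences $s_1,\dots,s_k$ of distinct vertices, forming a set $S$, together with listed parent sets $P_{s_i}$ satisfying $P_{s_i}\cap S\subseteq\{s_1,\dots,s_{i-1}\}$. Call a $B$-order *admissible* if it places $P_s\cap B$ before $s$ for every $s\in S$. Putting $B$ first always gives such an order. Define
$$\omega'(B):=\max_{\text{admissible }B\text{-order }\sigma}\ \sum_{v\in B}\widehat f_v\big(\operatorname{pred}_\sigma(v)\big).$$
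Answer *yes* exactly if, for some choice, a block partition of $N\setminus S$ has $\omega'$-weight at least $t-\sum_{s\in S}f_s(P_s)$.

*Running Time.* There are at most $(n\delta)^k$ choices, and each takes polynomial time as before.

*Correctness.* $(\Rightarrow)$ Suppose that the answer is *yes*. Give the vertices of $S$ their guessed parent sets. For each block of the partition, take an order and parent sets attaining $\omega'(B)$. The total score is at least $t$. Merge the orders as in Lemma 2. Arcs into $S$ point forward by the condition on the $P_{s_i}$ and by admissibility, and all other arcs do so by construction. So the graph is acyclic. No arc joins two different blocks, so $S$ is a dissociation set of its skeleton.

$(\Leftarrow)$ Let $D$ be a solution with a dissociation set $S$ of size $k$. Replacing unlisted parent sets by $\emptyset$ only removes arcs and does not lower the score, so assume that all parent sets are listed. Number $S$ along a topological order $\tau$, choose the parent sets of $S$ as in $D$, and take the components of $\mathcal S(D)-S$ as blocks. For each block $B$, the restriction $\sigma$ of $\tau$ to $S\cup B$ is admissible, and $P_v\subseteq\operatorname{pred}_\sigma(v)$ for all $v\in B$. Hence $\omega'(B)\ge\sum_{v\in B}f_v(P_v)$, and the algorithm answers *yes*. $\square$

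## 4. Conclusion

Learning a network whose moralized graph has dissociation number at most $k$ reduces to at most $n^{2k}$ weighted matching problems. An exponent independent of $k$ is unlikely, since the problem is W[2]-hard (Grüttemeier & Komusiewicz, 2022). Half of our exponent is spent on the anchors. Can they be found without enumeration, giving a running time of $g(k)\cdot n^k\cdot|I|^{O(1)}$?
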